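\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\p}{\mathbb{P}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\title{Degree of Irrationality of Products with a Very General Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\footnotetext{Mathematics Subject Classification: 14E08, 14H51, 14J27.}

\begin{abstract}
We prove that the product of a very general curve $C$ of genus $g\geq 4$ with an
arbitrary elliptic or hyperelliptic curve has degree of irrationality $2\gon(C)$.
We also treat trigonal second factors. For two very general curves, one of genus at
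most $4$, this decides whether the degree of irrationality is the product of the
gonalities, for all but five pairs of genera.
\end{abstract}

\section{Introduction}

Let $C$ and $C'$ be smooth complex projective curves, of genera $g,g'\geq 1$. The
degree of irrationality $\irr(C\times C')$ is the least degree of a dominant
rational map $C\times C'\dashrightarrow\p^2$. One has
$$\max\{\gon(C),\gon(C')\}\leq\irr(C\times C')\leq\gon(C)\gon(C'),$$
and the problem is to decide when the upper bound is attained (see \cite{CM} and
\cite{CM2}, Section 4). Chen and Martin (\cite{CM}, Theorems 1 and 2) proved the
following.

\begin{thm}
The upper bound is attained if both curves are hyperelliptic of genus at least $2$.
It is also attained if their gonal maps do not factor and their genera are
sufficiently large in terms of the two gonalities.
\end{thm}

\noindent A very general curve has gonality $\lceil g/2\rceil+1$, and for $g\geq 3$
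it does not meet these hypotheses. With an elliptic factor, the known values are due
to Lee \cite{L} and Huang, Jiang and Yang \cite{HJY} ($g=1$), and to Lee and Zhang
\cite{LZ} ($g\geq 2$).

\begin{thm}\label{known}
Let $E$ be an elliptic curve. Then $\irr(C\times E)=3$ if $C$ is elliptic, and
$\irr(C\times E)=4$ if $C$ is hyperelliptic of genus at least $2$.
\end{thm}

\noindent Lee and Zhang also show that an elliptic surface $S\to C$ with a section
has $\irr(S)=2\gon(C)$ once $\chi({\cal O}_S)\geq 2\gon(C)$. This says nothing about
$C\times E$, where $\chi=0$.

In the next two statements the second factor is arbitrary, and the countably many
subvarieties of ${\cal M}_g$ which $C$ has to avoid may depend on it. We prove

\begin{thm}\label{main}
Let $C'$ be a curve of genus $g'\geq 2$ and $C$ a very general curve of genus
$g\geq 2$.

a) If $C'$ is hyperelliptic, then $\irr(C\times C')=2\gon(C)$.

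b) If $\gon(C')=3$ and $g\geq 4$, then $\irr(C\times C')=3\gon(C)$, except possibly
when $g'=3$ and $g\in\{5,7,9\}$. In those cases it is at least $3\gon(C)-1$.
\end{thm}

\begin{thm}\label{ell}
Let $E$ be an elliptic curve and $C$ a very general curve of genus $g\geq 2$. If
$g\neq 3$, then $\irr(C\times E)=2\gon(C)$, which is $g+2$ for even $g$ and $g+3$
for odd $g$. If $g=3$, then $\irr(C\times E)$ is $5$ or $6$.
\end{thm}

Since curves of genus at most $4$ have gonality at most $3$, we obtain

\begin{cor}
Let $C,C'$ be very general, with $g\geq g'$, $g\geq 2$ and $1\leq g'\leq 4$. Then
$\irr(C\times C')=\gon(C)\gon(C')$, provided $(g,g')$ is none of $(3,1)$, $(3,3)$,
$(5,3)$, $(7,3)$, $(9,3)$.
\end{cor}

\noindent We do not decide these five pairs.

As in \cite{CM}, we use Mumford's vanishing of traces of forms \cite{Mu}. We apply it
while $C$ moves along a Schiffer variation, in the manner of the computation of
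infinitesimal invariants by Green and Griffiths \cite{GG}. This gives an identity
between quadratic differentials on $C$, which bounds the degree from below. The
deduction of non-speciality from variation in moduli has a model in the work of
Arbarello and Cornalba \cite{AC} on maps of curves. For an elliptic factor and odd
$g$ the bound falls short by one, and Section 3 removes the remaining degree.

\section{Proof of \ref{main}.}

Until the last step of this section we allow $g'=1$. Write $K,K'$ for the canonical
bundles and $k,k'$ for the gonalities of $C,C'$.

The function field of $C'$ has only countably many subfields of positive genus. Fix a
countable algebraically closed field $F\subset\mathbb C$ over which $C'$ and the
corresponding quotients of $C'$ are defined. We take for $C$ any curve whose moduli
point lies on no proper subvariety of ${\cal M}_g$ defined over $F$. It has the
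following standard properties (see \cite{ACGH}, \cite{G}).
\begin{itemize}
\item[(P1)] $k=\lceil g/2\rceil+1$, and $h^0(A)h^0(K-A)\leq g$ for every line bundle $A$.
\item[(P2)] $H^0(K-2P)=0$ for every base point free pencil $P$.
\item[(P3)] The Jacobian of $C$ is simple, so the target of any map of degree at least
$2$ from $C$ onto a curve is rational. Also $C$ has no automorphism of order greater
than $2$.
\end{itemize}

Let $\phi:C\times C'\dashrightarrow\p^2$ be dominant, of degree $d$. Denote its fibre
over a general point $y$ by $\{(c_i,c_i'):1\leq i\leq d\}$, and put $D_y=\sum c_i$.
These divisors are linearly equivalent, since $\p^2$ is rational. Call $\phi$
{\it simple} if the $c_i$ are distinct, i.e.\ if a general curve $c\times C'$ is
mapped birationally onto its image. The first lemma is essentially contained in
\cite{CM}.

\begin{lemma}\label{rat}
If the general curve $c\times C'$, or the general curve $C\times c'$, has rational
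image, then $d\geq kk'$.
\end{lemma}
\pf Suppose $c\times C'$ maps with degree $j$ onto a rational curve. Then $j\geq k'$,
and $D_y$ is $j$ times a divisor which moves in a linear system. So $d/j\geq k$. The
other case is symmetric. $\Box$

\medskip
Spread out $(C,\phi)$ over a variety defined over $F$, so that it becomes the fibre
at a generic point $b$. This variety dominates ${\cal M}_g$. Apply generic
smoothness and then take a transversal slice through $b$. We get a smooth variety
$B$, a family of curves ${\cal C}\to B$ with fibre $C$ at $b$, and an extension
${\cal C}\times C'\dashrightarrow\p^2$ of $\phi$, with the following properties. The
Kodaira--Spencer map $T_bB\to H^1(T_C)$ is an isomorphism, and the extension is
resolved on a birational model $\cal X$ of ${\cal C}\times C'$ which is smooth and
projective over $B$. Near $(y,b)$, the $c_i$ and $c_i'$ are now holomorphic maps from
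$\p^2\times B$ to $\cal C$ and to $C'$. We write $dc_i$, $dc_i'$ for their
differentials along $\p^2$.

Let $z\in C$ and let $t$ be a local coordinate near $z$. We have
$H^0(T_{\cal C}|_C)=0$, and the map $H^1(T_C)\to H^1(T_{\cal C}|_C)$ is zero. So there
is a unique meromorphic section $\nu_z$ of $T_{\cal C}|_C$ whose only polar part is
the vertical field $(t-t(z))^{-1}\partial_t$. It projects to a constant vector
$\xi_z\in T_bB$, the Schiffer variation at $z$, which is non-zero since
$H^0(T_C(z))=0$. Both $\nu_z$ and $\xi_z$ depend holomorphically on $z$, and after
multiplication by $dt(z)^2$ they do not depend on the coordinate. Put
$$p_i(z)=\frac{\partial c_i}{\partial\xi_z}-\nu_z(c_i)\in T_{c_i}C,\qquad
p_i'(z)=\frac{\partial c_i'}{\partial\xi_z}\in T_{c_i'}C'.$$
These are vector valued quadratic differentials in $z$. The second is holomorphic. The
first has a single pole, which is simple and lies at $c_i$. If $\omega\in H^0(K)$ does
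not vanish at $c_i$, then the $1$-form $\omega(p_i)/\omega$ has residue $1$ there.

\begin{lemma}\label{trace}
For $\omega\in H^0(K)$ and $\omega'\in H^0(K')$,
\begin{equation}\label{e1}
\sum_i\omega(dc_i)=0,\qquad\sum_i\omega'(dc_i')=0,\qquad
\sum_i\omega(dc_i)\wedge\omega'(dc_i')=0.
\end{equation}
If $\omega(z)=0$ and $z\notin D_y$, then
\begin{equation}\label{e2}
\sum_i\big[\,\omega(p_i(z))\,\omega'(dc_i')-\omega'(p_i'(z))\,\omega(dc_i)\,\big]=0,
\end{equation}
and $\Phi_z(\omega)=\sum_i\omega(p_i(z))$ is independent of $y$. For general $z$, the
linear form $\Phi_z$ on $H^0(K-z)$ is non-zero.
\end{lemma}
\pf The sums in (\ref{e1}) are traces of holomorphic forms, hence holomorphic forms on
$\p^2$, hence zero.

Restrict the family to a disc $\Delta\subset B$ with coordinate $\tau$, centred at
$b$, such that $\partial_\tau=\xi_z$ at $b$. Lift $\omega$ to the section
$\tilde\omega$ of $\Omega^1_{\cal C}|_C$ which annihilates $\nu_z$. It is holomorphic
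at $z$ too, because the zero of $\omega$ cancels the pole of $\nu_z$. Along $\tau=0$,
$$c_i^*\tilde\omega=\omega(dc_i)+\omega(p_i(z))\,d\tau,\qquad
(c_i')^*\omega'=\omega'(dc_i')+\omega'(p_i'(z))\,d\tau.$$
The traces of $\tilde\omega$ and of $\tilde\omega\wedge\omega'$ are holomorphic
sections of
$$\Omega^q_{\p^2\times\Delta}|_{\p^2}=\Omega^q_{\p^2}\oplus
d\tau\wedge\Omega^{q-1}_{\p^2},\qquad q=1,2.$$
Indeed, ${\cal X}\to\p^2\times\Delta$ is finite near all but finitely many points of
$\p^2\times\{0\}$. A small ball about a point where it is finite has Stein preimage.
There our sections extend from the central fibre to holomorphic forms, whose traces
are holomorphic. Hartogs' theorem deals with the remaining points. The coefficient of
$d\tau$ is therefore constant for $q=1$ and zero for $q=2$. These are the assertions
on $\Phi_z(\omega)$ and (\ref{e2}).

We shall use twice the following observation.

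\medskip
\noindent $(*)$ Let $\omega\mapsto Q(\omega)$ be a linear map from $H^0(K)$ to
meromorphic quadratic differentials. Suppose that, for general $z$, $\omega(z)=0$
implies $Q(\omega)(z)=0$. Then $Q(\omega)=\omega\eta$ for a fixed meromorphic
$1$-form $\eta$.

\medskip
\noindent To see this, apply the hypothesis to
$\omega_2(z)\omega_1-\omega_1(z)\omega_2$. It gives
$\omega_2Q(\omega_1)=\omega_1Q(\omega_2)$.

If $\Phi_z=0$ for general $z$, then $\sum\omega(p_i)=\omega\eta$ by $(*)$. As $|K|$ has
no base points, $\eta$ is holomorphic outside $D_y$, and its residues add up to $d$.
This contradicts the residue theorem. $\Box$

\begin{pro}\label{key}
Suppose $\phi$ is simple and the points $c_i'$ impose $u$ conditions on $H^0(K')$.
Then $D_y$ is non-special, and there is a $u$-dimensional space $U$ of meromorphic
$1$-forms on $C$ with
$$\dim\big(H^0(K)\cdot U\big)\leq d-1.$$
In particular $d\geq g+1$.
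\end{pro}
\pf Choose $v\in T_y\p^2$ with $dc_i'(v)\neq 0$ for all $i$. Consider the quadratic
differential
$$Q(\omega,\omega')=\sum_i\big[\,\omega(p_i)\,\omega'(dc_i'(v))-
\omega'(p_i')\,\omega(dc_i(v))\,\big].$$
By (\ref{e2}) and $(*)$, $Q(\omega,\omega')=\omega\,\eta(\omega')$, with $\eta$ linear
in $\omega'$. Since the $c_i$ are distinct, $\eta(\omega')$ has residue
$\omega'(dc_i'(v))$ at $c_i$. So $\eta$ has rank at least $u\geq 1$, and we take $U$
inside its image.

Now $Q(\omega,\omega')$ is a linear function of the vector
$(\omega(c_i)\otimes\omega'(c_i'))_i\in\mathbb C^d$. By the last equation of
(\ref{e1}), all these vectors lie in one hyperplane. This gives the inequality.
Finally, if $\omega$ vanishes on $D_y$, then $\omega\,\eta(\omega')=0$ for all
$\omega'$, so $\omega=0$. $\Box$

\begin{lemma}\label{mult}
Let $U$ be a space of meromorphic sections of a line bundle on $C$, of dimension
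$u\geq 2$, and let $w=\dim(H^0(K)\cdot U)$.

a) $w\geq 2g-\lfloor g/u\rfloor$.

b) If $u\geq 3$ and $U$ maps $C$ birationally, then
$w\geq 2g+u-2-\lfloor g/u\rfloor$. The last term can be omitted if the moving part of
$U$ is non-special.

c) If $u\geq 3$ and $U$ does not map $C$ birationally, then $w\geq 2g$. If moreover
$u\geq 4$, then $w\geq 2g+1$.
\end{lemma}
\pf We may assume that $U\subset H^0(A)$ has no base points. Put $n=\deg A$ and
$h=h^0(K-A)$. By (P1), $h\leq\lfloor g/u\rfloor$. Take general $s_0,s_1\in U$, let $Z$
be the reduced divisor of $s_0$, and trivialize $A|_Z$ by $s_1$. The restrictions
$U_Z$ of $U$ and $W_Z$ of $H^0(K)$ to $Z$ have dimensions $u-1$ and $g-h$, and
$1\in U_Z$. Since $s_0H^0(K)$ restricts to zero,
$$w\geq g+\dim(U_Z\cdot W_Z)\geq 2g-h.$$
This proves a).

In case b) the monodromy of $Z$ is the full symmetric group (\cite{ACGH}, Chapter III,
\S 1). So any $u-1$ points of $Z$ impose independent conditions on $U_Z$, and any
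$g-h$ points do so on $W_Z$. Multiplying sections, we get
$\dim(U_Z\cdot W_Z)\geq\min\{n,\,g-h+u-2\}$. The residue theorem, applied to the forms
$s\omega/s_0$, shows that the left side is less than $n$. Hence $w\geq 2g+u-2-h$.

In case c) the image of $C$ is rational by (P3). So $A=mP$ for a base point free
pencil $P$, where $m\geq u-1$ is the degree of the image. Then $h=0$ by (P2), and
$w\geq 2g$. Suppose $w=2g$. Then $W_Z$ is stable under multiplication by $U_Z$, which
separates the $m$ fibres of $P$ making up $Z$. So $W_Z$ is the direct sum of its
restrictions to these fibres. Any $k-1$ points impose independent conditions on
$H^0(K)$, so $g\geq m(k-1)\geq mg/2$. Thus $m=2$ and $u=3$. $\Box$

\medskip
We now assume that $k'=2$, or that $k'=3$ and $g\geq 4$, and bound $d$ from below.

\medskip
\noindent{\bf Case 1:} $\phi$ is not simple.

Then $c\times C'$ maps with degree $j\geq 2$ onto its image. If the image is rational,
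\ref{rat} applies. Otherwise, for uncountably many $c$, the coordinates of
$\phi(c,\cdot)$ generate one and the same subfield
$\mathbb C(C'')\subset\mathbb C(C')$ of positive genus. So $\phi$ factors through a
simple map on $C\times C''$, of degree $d/j$. As $C''$ is defined over $F$,
\ref{key} gives $d\geq 2(g+1)$. This is at least $2k$, and it is at least $3k$ when
$g\geq 4$. Hence $d\geq kk'$. This case includes $g'=1$.

\medskip
\noindent{\bf Case 2:} $\phi$ is simple and $g'\geq 2$.

If the $c_i'$ are not distinct, then $C\times c'$ has rational image by (P3), and
\ref{rat} applies. So let them be $d\geq g+1$ distinct points.

a) Let $C'$ be hyperelliptic. Three distinct points impose at least two conditions on
$H^0(K')$, so $u\geq 2$. By \ref{key} and \ref{mult},
$$d\geq 2g+1-\lfloor g/2\rfloor=g+k\geq 2k.$$

b) Let $k'=3$ and $g\geq 4$. Then $g'\geq 3$ and $d\geq 5$. By Clifford's theorem five
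points impose at least three conditions, so $u\geq 3$. By \ref{key} and \ref{mult},
$$d\geq 2g+2-\lfloor g/3\rfloor.$$
The right side minus $3k$ equals $\lceil r/3\rceil-1$ if $g=2r$, and
$\lceil(r-1)/3\rceil-2$ if $g=2r+1$. This is non-negative, except that it is $-1$ for
$g=5,7,9$. For these genera suppose $g'\geq 4$. We have $d\geq 7$, and seven points
impose at least four conditions, again by Clifford's theorem. Therefore
$$d\geq\min\{2g+3-\lfloor g/4\rfloor,\ 2g+2\}.$$
This equals $12,16,19$ respectively, while $3k=12,15,18$.

Together with the upper bound $kk'$, this proves \ref{main}. $\Box$

\section{Products with an elliptic curve}

\noindent{\bf Proof of \ref{ell}:} Keep the notation of Section 2, with $C'=E$, and
suppose $d<2k$. By Case 1 above, $\phi$ is simple. Fix a non-zero holomorphic form
$\epsilon$ on $E$ and put $\epsilon_i=\epsilon(dc_i')$. Let $D$ be the class of the
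divisors $D_y$, and consider
$$\psi:\p^2\dashrightarrow|D|,\qquad y\mapsto D_y.$$

\begin{lemma}\label{surf}
The image of $\psi$ is a surface.
\end{lemma}
\pf Otherwise it is a curve $T$. A general $c\in C$ lies on finitely many divisors of
$T$, so $\psi$ contracts the irreducible curve $\phi(c\times E)$ to a point $f(c)$. The
map $f:C\to T$ has the $D_y$ as its general fibres. The curves $\phi(c_i\times E)$
pass through $y$ and lie in a fibre of $\psi$, which is smooth at $y$. So they
coincide. Each $c_i'$ identifies the normalization of this curve with $E$. Along it we
thus have $\epsilon_i=\zeta_i\epsilon_1$, with roots of unity $\zeta_i$. By
(\ref{e1}), $\sum\zeta_i=0$, so they are not all equal.

The monodromy of $f$ preserves the ratios $\zeta_i/\zeta_j$. Hence $f$ factors as
$C\to C_0\to T$, where the first map identifies $c_i$ and $c_j$ exactly when
$\zeta_i=\zeta_j$. The second has degree at least $2$ and cyclic monodromy, acting by
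multiplication on the values $\zeta_i$. If $C\to C_0$ has degree at least $2$, then
$C_0$ is rational and $d\geq 2k$. If it has degree $1$, then $C$ has an automorphism of
order $d\geq g+1\geq 3$, contrary to (P3). $\Box$

\medskip
By \ref{key}, $D$ is non-special, so \ref{surf} gives $d\geq g+2$. This proves the
theorem for even $g$ and for $g=3$. It remains to exclude $d=g+2$ when $g\geq 5$ is
odd.

Now $V=H^0(D)$ has dimension $3$ and no base points, and $\psi$ is dominant. We write
$\p(\cdot)$ for the space of lines. Evaluation $c\mapsto\ell_c\in\p(V^*)$ maps $C$
birationally onto a plane curve $\bar C$ of degree $d$, since otherwise $d\geq 2k$ by
(P3). Let $s_0\in V$ be an equation of $D_y$. The differential of $\psi$ identifies
$T_y\p^2$ with $V/\mathbb Cs_0$, and
\begin{equation}\label{e3}
\omega(dc_i(s))=-\Res_{c_i}(s\omega/s_0),\qquad s\in V,\ \omega\in H^0(K).
\end{equation}
The annihilator of $H^0(K)$ in $\bigoplus T_{c_i}C$ has dimension $d-g=2$. So it is
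exactly the image of the injective map $(dc_i)_i$. By (\ref{e1}) it contains
$(dc_i\wedge\epsilon_i)_i$, evaluated on a basis of $T_y\p^2$. Hence there is a unique
$\alpha_y\in T_y^*\p^2$ with $dc_i\wedge\epsilon_i=dc_i\wedge\alpha_y$ for all $i$,
i.e.
\begin{equation}\label{e4}
\epsilon_i=\alpha_y+\lambda_i(dc_i),\qquad\lambda_i\in T^*_{c_i}C.
\end{equation}
These covectors form a non-zero rational $1$-form $\alpha$ on $\p^2$. Regard $\alpha_y$
as an element of $V^*$ vanishing on $s_0$, and let $\Theta\subset V^*$ be the span of
the $\alpha_y$ for general $y$. As $s_0$ is general in $V$, $\dim\Theta\geq 2$.

\medskip
\noindent{\bf Case 1:} $\Theta=V^*$.

Let $\Sigma$ be the kernel of the multiplication $V\otimes H^0(K)\to H^0(K+D)$. This
map is onto by \ref{mult} b), as $h^0(K+D)=2g+1$. For $0\neq x\in V^*$ put
$$N_x=\{\mu\in H^0(K)^*:x\otimes\mu\in\Sigma^\perp\}\simeq
\big(H^0(K+D)/(\ker x)\cdot H^0(K)\big)^*.$$
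If $x$ is not a singular point of $\bar C$, the moving part of the pencil $\ker x$ has
class $D$ or $D-c$, and both are non-special. By the base point free pencil trick,
$(\ker x)\cdot H^0(K)$ has dimension $2g$, so $\dim N_x=1$. We obtain a morphism
$$\gamma:\p(V^*)\setminus{\rm Sing}(\bar C)\longrightarrow\p(H^0(K)^*)=\p^{g-1},
\qquad x\mapsto N_x.$$
It sends $\ell_c$ to the evaluation $ev_c$. So the closure $S$ of its image contains
the canonical curve. As $\p^2$ does not dominate $C$, $S$ is a surface. It is
unirational and spans $\p^{g-1}$.

Let $z\in C$ be general. Substitute (\ref{e4}) in (\ref{e2}) and use (\ref{e3}). For
$\omega\in H^0(K-z)$ and $s\in V$ we find
$$\alpha_y(s)\,\Phi_z(\omega)=\sum_i\big[\lambda_i(p_i(z))-\epsilon(p_i'(z))\big]
\Res_{c_i}(s\omega/s_0).$$
The right side is a linear function of the product $s\omega$. Since $\Phi_z$ does not
depend on $y$, it follows that $x\otimes\Phi_z$ vanishes on
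$\Sigma\cap(V\otimes H^0(K-z))$ for all $x\in\Theta=V^*$. Extend $\Phi_z$ to $H^0(K)$.
There is then an endomorphism $M$ of $V^*$ with
$$x\otimes\Phi_z-Mx\otimes ev_z\in\Sigma^\perp\qquad\mbox{for all }x\in V^*.$$
By \ref{trace}, $\Phi_z$ and $ev_z$ span a line $L_z\subset\p^{g-1}$.

Consider the locus $\det(x,Mx,\ell_z)=0$ in $\p(V^*)$. It is a conic or the whole
plane, and it contains $\ell_z$. At any other point $x$ of it, $Mx=ax+a'\ell_z$ for
some scalars $a,a'$. As $\ell_z\otimes ev_z\in\Sigma^\perp$, we get
$\Phi_z-a\,ev_z\in N_x$. So $\gamma$ maps some irreducible curve through $\ell_z$ into
$L_z$. Only finitely many curves are contracted by $\gamma$, and $\bar C$ is not among
them. Since $z$ is general, our curve is not contracted. Therefore $L_z\subset S$.

The lines $L_z$ vary with $z$ and so cover $S$. The map $z\mapsto L_z$ is birational
onto its image. For otherwise it has degree at least $k\geq 4$ by (P3), and three
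collinear points on the canonical curve would give a $g^1_3$. A surface with two lines
through its general point is a plane or a quadric in $\p^3$, whereas $S$ spans
$\p^{g-1}$ and $g\geq 5$. So exactly one $L_z$ passes through a general point of $S$,
and $S$ is birational to $C\times\p^1$. This contradicts the unirationality of $S$.

\medskip
\noindent{\bf Case 2:} $\dim\Theta=2$.

Let $\Theta$ be the annihilator of $s_*\in V$. Choose a blow-up $Y$ of $\p^2$ on which
$\psi$ is a morphism, and put $H=\psi^*{\cal O}(1)$. Each non-zero $\ell\in V^*$
defines a curve $R_\ell\in|H|$. The incidence divisor
$\{(c,y):y\in R_{\ell_c}\}\subset C\times Y$ is finite and flat of degree $d$ over $Y$.
As $\phi$ is simple, it is integral and birational to $C\times E$ over $C$. Hence, for
general $c$, the curve $R_{\ell_c}$ is integral with normalization $E$. By (\ref{e4}),
$\alpha$ restricts to $\epsilon$ on this normalization.

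Choose a basis $X_0,X_1,X_2$ of $V^*$ with $X_1,X_2\in\Theta$ and $X_0(s_*)=1$. The
condition $\alpha_y(s_*)=0$ says that $d(X_2/X_1)\wedge\alpha=0$. Define a rational
section of $K_Y+H$ by
$$\sigma=X_1\,d(X_0/X_1)\wedge\alpha.$$
Then $\ell(s_*)\sigma/\ell=d\log(\ell/X_1)\wedge\alpha$. So for general $\ell$, and
also for $\ell=\ell_c$ with $c$ general, we have $\ell(s_*)\neq 0$ and
\begin{equation}\label{e5}
\Res_{R_\ell}\big(\ell(s_*)\sigma/\ell\big)=\alpha|_{R_\ell}.
\end{equation}

We claim that $\sigma$ has order $0$ along every irreducible curve $Z\subset Y$ not
contracted by $\psi$. For general $c$, the line $\ell_c=0$ in $|D|$ avoids any given
finite set. It meets $\psi(Z)$ transversally in at least one point. This is clear
unless $\psi(Z)$ is the dual curve of $\bar C$. That curve has degree at least $3$, and
its general tangent line has a single contact, of order $2$, so the statement holds
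there too. Near a general point of $Z$, $\psi$ has the local form
$(t_1,t_2)\mapsto(t_1,t_2^n)$ with $Z=\{t_2=0\}$. Thus $R_{\ell_c}$ is smooth and
transversal to $Z$ at a general point of $Z$. The order of the residue (\ref{e5}) at
that point is the order of $\sigma$ along $Z$. This residue is $\epsilon$, which has no
zeros or poles. The claim follows.

A general $R_\ell$ is smooth and connected, and misses the contracted curves. The
residue (\ref{e5}) trivializes its canonical bundle, so it has genus $1$. As $Y$ is
rational, $h^0(K_Y+H)=1$, and a generator $\sigma_0$ has no zero on a general
$R_\ell$. The function $\sigma/\sigma_0$ is therefore constant on each general
$R_\ell$. Any two of these curves meet, so it is constant. Hence $\sigma$ is
holomorphic.

Take a general line $\Pi\subset\p(V^*)$, and let $\pi:Y'\to\Pi$ be the family of curves
$R_\ell$, $\ell\in\Pi$. The surface $Y'\subset Y\times\Pi$ is the blow-up of $Y$ in a
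general fibre of $\psi$. So it is a rational elliptic surface with a section, and
${\cal L}=\pi_*\omega_{Y'/\Pi}$ has degree $\chi({\cal O}_{Y'})=1$. Its minimal
Weierstrass model has coefficients $g_2\in H^0({\cal L}^4)$ and
$g_3\in H^0({\cal L}^6)$, and there is no point where ${\rm ord}\,g_2\geq 4$ and
${\rm ord}\,g_3\geq 6$ (see \cite{Mi}, Lectures II and III).

By adjunction, $\omega_{Y'/\Pi}$ is the restriction of $(K_Y+H)\boxtimes{\cal O}(1)$.
So $\sigma\boxtimes s_*$ gives a section $\beta$ of $\cal L$, whose value on $R_\ell$
is the residue in (\ref{e5}). The line $\Pi$ meets $\bar C$ in $d$ general points
$\ell_c$. The fibres over these points are integral, of arithmetic and geometric genus
$1$, hence smooth. On each of them $(R_{\ell_c},\beta)\simeq(E,\epsilon)$. Thus
$$g_2-g_2(E,\epsilon)\beta^4\qquad\mbox{and}\qquad g_3-g_3(E,\epsilon)\beta^6$$
vanish at $d\geq 7$ points. Being sections of line bundles of degrees $4$ and $6$, they
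vanish identically. At the zero of $\beta$ we then have ${\rm ord}\,g_2\geq 4$ and
${\rm ord}\,g_3\geq 6$, which is impossible.

Neither case occurs, so $d\geq 2k$. $\Box$

\begin{remark}
Theorem \ref{ell} does not extend to all curves $C$ of large gonality. There are
covers $C\to E_1$ of an elliptic curve, of arbitrarily large degree $n$, with
$\gon(C)=2n$; they are used for the same purpose in \cite{CM}, Example 1.2. For such a
curve and any elliptic curve $E$, \ref{known} gives
$\irr(C\times E)\leq 3n<4n=2\gon(C)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} Arbarello, E., Cornalba, M.: {\em Su una congettura di Petri},
Comment. Math. Helv. {\bf 56}, 1--38, (1981).

\bibitem{ACGH} Arbarello, E., Cornalba, M., Griffiths, P., Harris, J.: {\em Geometry of
algebraic curves, Vol. I}, Springer-Verlag, New York, (1985).

\bibitem{CM} Chen, N., Martin, O.: {\em Rational maps from products of curves to
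surfaces with $p_g=q=0$}, arXiv:2111.08194.

\bibitem{CM2} Chen, N., Martin, O.: {\em A primer on measures of irrationality},
arXiv:2509.03783.

\bibitem{G} Gieseker, D.: {\em Stable curves and special divisors: Petri's conjecture},
Invent. Math. {\bf 66}, 251--275, (1982).

\bibitem{GG} Green, M., Griffiths, P.: {\em An interesting $0$-cycle},
Duke Math. J. {\bf 119}, 261--313, (2003).

\bibitem{HJY} Huang, S., Jiang, Z., Yang, X.: {\em Degree of irrationality of abelian
surfaces}, arXiv:2609.02169.

\bibitem{L} Lee, Y.: {\em Degree of irrationality of a product of two elliptic curves},
arXiv:2608.22178.

\bibitem{LZ} Lee, Y., Zhang, D.-Q.: {\em Degree of irrationality of properly elliptic
surfaces}, arXiv:2608.27895.

\bibitem{Mi} Miranda, R.: {\em The basic theory of elliptic surfaces},
ETS Editrice, Pisa, (1989).

\bibitem{Mu} Mumford, D.: {\em Rational equivalence of $0$-cycles on surfaces},
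J. Math. Kyoto Univ. {\bf 9}, 195--204, (1969).

\end{thebibliography}

\end{document}
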